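\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,total={15cm,23.7cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\N}{\mathbb{N}}
\newcommand{\IPP}{\mathsf{IPP}}
\newcommand{\FIPP}{\mathsf{FIPP}}
\newcommand{\RWKL}{\mathsf{RWKL}}
\newcommand{\RWKLall}{\mathsf{RWKL}_{<\infty}}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\FRT}{\mathsf{FRT}^2_2}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\RCAz}{\mathsf{RCA}_0}
\newcommand{\WKLz}{\mathsf{WKL}_0}
\newcommand{\ACAz}{\mathsf{ACA}_0}
\newcommand{\CUB}{\mathsf{CUB}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The exact strength of the ``finitary''\\ infinite pigeonhole principles}
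\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaspar and Kohlenbach compared the infinite pigeonhole principle $\IPP$ with two finitizations of it, their own $\FIPP_2$ and Tao's $\FIPP_3$. They proved $\IPP\leftrightarrow\FIPP_2$ in $\WKLz$ and $\IPP\leftrightarrow\FIPP_3$ in $\ACAz$, and left open whether these systems are needed.

We show that, over $\RCAz$, $\FIPP_3$ is equivalent to $\ACAz$, already for two colors, and $\FIPP_2$ is equivalent to the Ramsey-type weak K\"onig's lemma for arbitrarily many colors. We also show that in the second equivalence two colors do not suffice, even in the presence of $\IPP$. In fact, Ramsey's theorem for pairs and two colors does not imply $\FIPP_2$.
\end{abstract}

\section{Introduction}

In \cite{Tao}, T.~Tao proposed to replace the infinite pigeonhole principle $\IPP$ by a statement about finite intervals: given a number of colors and a suitably stable set function $F$, every coloring of a long enough interval has a set $A$ of one color with $|A|>F(A)$. J.~Gaspar and U.~Kohlenbach \cite{GK} refuted the first formulation and studied two repairs. Their own, $\FIPP_2$, lets $A$ be any monochromatic set. Tao's, $\FIPP_3$, requires $A$ to be a whole color class and asks for more stability from $F$. Both imply $\IPP$ over $\RCAz$. The main result of \cite{GK} is that $\WKLz$ proves $\IPP\leftrightarrow\FIPP_2$ and $\ACAz$ proves $\IPP\leftrightarrow\FIPP_3$. It was left open whether $\WKLz$ suffices for the second equivalence and whether either upper bound reverses. F.~Pelupessy \cite{Pel} extended the first equivalence to Ramsey's theorem, again over $\WKLz$, and asked whether weak K\"onig's lemma is required there.

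We determine the strength of both principles over $\RCAz$. Tao's $\FIPP_3$ is equivalent to $\ACAz$, even when restricted to two colors (theorem \ref{thm:three}). So $\WKLz$ does not prove $\IPP\to\FIPP_3$, as Gaspar and Kohlenbach suspected, and by their criterion $\FIPP_3$ is not a faithful finitization of $\IPP$. The bound for $\FIPP_2$, in contrast, can be lowered. For each number of colors, $\FIPP_2$ is equivalent to the Ramsey-type weak K\"onig's lemma for that number of colors (theorem \ref{thm:two}). This lemma was introduced for two colors ($\RWKL$) by S.~Flood \cite{Flood}, and considered for arbitrarily many colors ($\RWKLall$) by L.~Bienvenu, L.~Patey and P.~Shafer \cite{BPS}. In particular, $\FIPP_2$ neither follows from $\IPP$ nor implies $\WKLz$.

All fixed numbers of colors greater than one give the same principle $\RWKL$, and $\RWKLall$ implies $\IPP$ and follows from $\WKLz+\IPP$ (see \cite{BPS}). One would therefore expect $\FIPP_2$ to be just $\RWKL+\IPP$. Most of our work goes into showing that it is not. Ramsey's theorem for pairs and two colors, $\RT$, implies both $\RWKL$ \cite{Flood} and $\IPP$ \cite{Hirst}, and we construct a model of $\RCAz+\RT$ in which $\RWKLall$, and hence $\FIPP_2$, fails (theorem \ref{thm:model}). It follows that $\RT$ does not imply its own finitization in the sense of \cite{Pel}. The construction combines ideas of Liu \cite{Liu12,Liu15}, of Chong, Slaman and Yang \cite{CSY14,CSY17}, and of Le Hou\'erou, Levy Patey and Yokoyama \cite{LPY}; details are in section \ref{sec:history}. The proofs of theorems \ref{thm:two} and \ref{thm:three} do not depend on it and can be read directly after the definitions.

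The outcome over $\RCAz$ is shown below. The argument $(1)$ indicates the restriction to the colors $0,1$, and no vertical arrow reverses.
\[
\xymatrix@C=32pt@R=15pt{
\ACAz \ar[d]\ar@{<->}[r] & \FIPP_3 \ar@{<->}[r] & \FIPP_3(1)\\
\WKLz+\IPP \ar[d] & & \\
\RWKLall \ar[d]\ar@{<->}[r] & \FIPP_2 & \RT \ar[l]|{/}\ar[dl]\\
\RWKL+\IPP \ar[d]\ar@{<->}[r] & \FIPP_2(1)+\IPP & \\
\IPP & &
}
\]

\section{Definitions}

In this section we state the principles to be compared. The definitions are made in $\RCAz$, and we refer to \cite{Simpson} for the subsystems of second order arithmetic. As in \cite{GK}, $[n]:=\{0,\ldots,n\}$. We also write $[a,b):=\{x:a\le x<b\}$. Finite sets are identified with their canonical codes, and a \emph{set function} maps finite sets to numbers.

\begin{definition}\mbox{}
\begin{enumerate}
\item A set function $F$ \emph{stabilizes} on a sequence $(A_j)$ of finite sets if $F(A_j)$ is eventually constant.
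\item $F\in AS$ (\emph{asymptotically stable}) if $F$ stabilizes on every sequence $A_0\subseteq A_1\subseteq\cdots$ whose union exists. We write $F\in AS^+$ if this holds whether or not the union exists.
\item A sequence $(A_j)$ \emph{weakly converges} to an infinite set $X$ if for every $z$ we have $A_j\cap[z]=X\cap[z]$ for all large $j$.
\item $F\in\mathit{ASNIS}$ (\emph{asymptotically stable near infinite sets}) if $F$ stabilizes on every sequence that weakly converges to an infinite set.
\end{enumerate}
\end{definition}

\begin{definition}\mbox{}
\begin{enumerate}
\item $\IPP$: for all $n$, every $f:\N\to[n]$ has an infinite color class.
\item $\FIPP_2(n)$: for every $F\in AS$ there is a $k$ such that every $f:[k]\to[n]$ is constant on some $A\subseteq[k]$ with $|A|>F(A)$.
\item $\FIPP_3(n)$: for every $F\in\mathit{ASNIS}$ there is a $k$ such that every $f:[k]\to[n]$ has a color class $A=f^{-1}(c)$ with $|A|>F(A)$.
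\item $\FIPP_2$ is $\forall n\,\FIPP_2(n)$, and $\FIPP_3$ is $\forall n\,\FIPP_3(n)$.
\end{enumerate}
\end{definition}

\begin{definition}\mbox{}
\begin{enumerate}
\item A set $H$ is \emph{homogeneous} for a tree $T\subseteq[n]^{<\N}$ if for every $t$ some sequence in $T$ of length $t$ is constant on $H\cap[0,t)$.
\item $\RWKL(n)$: every infinite tree $T\subseteq[n]^{<\N}$ has an infinite homogeneous set. $\RWKL$ is $\RWKL(1)$, and $\RWKLall$ is $\forall n\,\RWKL(n)$.
\item $\RT$: every 2-coloring of the unordered pairs from $\N$ has an infinite homogeneous set.
\item $\FRT$ (\cite{Pel}): for every $F\in AS^+$ there is a $k$ such that every 2-coloring of the unordered pairs from $[k]$ has a homogeneous set $A$ with $|A|>F(A)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:color}
In point 1, a constant value that works for $t$ also works for all smaller $t$. So, by $B\Sigma^0_1$, one value works for all $t$. We call it a \emph{color} of $H$.
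\end{remark}

\section{Technical lemmas}

In this section we prepare the model for theorem \ref{thm:model}. We first define a nonstandard first order structure $M$ and two properties of its subsets. \emph{Tame} sets satisfy enough induction (lemma \ref{lem:tame}), and \emph{blind} sets compute no infinite homogeneous set for a certain tree (lemma \ref{lem:blind}). Then we prove two forcing lemmas, one for preserving each property (lemmas \ref{lem:settle} and \ref{lem:diverge}).

By an \emph{ordinal} we mean a notation for an ordinal below $\varepsilon_0$, and $\#$ denotes the natural sum. Provably in $I\Sigma^0_1$, a finite natural sum is strictly increasing in each of its terms, and
\begin{equation}\label{eq:ord}
\beta_1,\ldots,\beta_r<\alpha\ \to\ \omega^{\beta_1}\#\cdots\#\,\omega^{\beta_r}<\omega^\alpha .
\end{equation}

\begin{definition}
We regard each number $e$ as coding an ordinal $\alpha_e$ and a computably enumerable (c.e.) set $W_e$ of pairs $(\eta,\alpha)$, where $\eta$ is a binary string and $\alpha$ an ordinal. Strings enumerated by stage $s$ have length less than $s$.
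\begin{enumerate}
\item If $Y$ is a set or a binary string, $o_e(Y,s)$ is the least among $\alpha_e$ and those $\alpha$ for which $(\eta,\alpha)$ has entered $W_e$ by stage $s$ for some initial segment $\eta$ of $Y$.
\item A \emph{detector} for a $\Sigma^0_1$ property $\varphi(\eta)$ with number parameters is an $e$ with $\alpha_e=1$ and $W_e=\{(\eta,0):\varphi(\eta)\}$. We choose it as an elementary function of the parameters.
\end{enumerate}
\end{definition}

Thus $o_e(Y,s)$ does not increase when $s$ grows or $Y$ is extended.

In the standard model, let $Q(x,s)$ be the least $y>2^x$ such that $o_e(\emptyset,t)=o_e(\emptyset,y)$ whenever $e<x$ and $y\le t\le s$. This function is elementary and nondecreasing in both arguments. As $\varepsilon_0$ is well ordered, $Q(x):=\max_s Q(x,s)$ exists. For $e<x$ the sequence $o_e(\emptyset,\cdot)$ is constant from $Q(x)$ on, and so $Q(x,s)=Q(x)$ for $s\ge Q(x)$.

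Fix an $\aleph_1$-saturated elementary extension $N$ of the standard model and a nonstandard $u\in N$. Put
\[
g_0:=u,\qquad g_{n+1}:=Q(g_n),\qquad M:=\{x\in N: x<g_n\text{ for some standard }n\}.
\]
Then $M$ is a cut closed under exponentiation, so it satisfies $I\Delta_0+\exp$. Until the end of proposition \ref{prop:preserve} we work over $M$. A subset of $M$ is \emph{finite} if it is coded in $M$, and \emph{infinite} if it is unbounded in $M$. Computations are carried out in $M$ and may have nonstandard indices. We say so explicitly when a number is standard.

\begin{definition}
A set $Z\subseteq M$ is \emph{tame} if
\begin{itemize}
\item[(T1)] $Z\cap[0,t)$ is finite for every $t$;
\item[(T2)] for every $b$ there is an $s$ with $o_e(Z,t)=o_e(Z,s)$ for all $e<b$ and $t\ge s$.
\end{itemize}
\end{definition}

The empty set is tame by the choice of $Q$.

\begin{lemma}\label{lem:tame}
Let $Z$ be tame.
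\begin{enumerate}
\item Bounded $\Sigma^0_1(Z)$ sets are finite. Hence $(M,Z)$ satisfies $I\Sigma^0_1$ and $B\Sigma^0_1$.
\item A bounded $Z$-computable function on an infinite $Z$-computable set takes some value on an infinite set.
\item Every nonincreasing $Z$-computable sequence of ordinals is eventually constant.
\end{enumerate}
\end{lemma}

\begin{proof}
1.~By (T1), a $\Sigma^0_1(Z)$ formula $\varphi(x)$ says that some initial segment of $Z$ has a certain $\Sigma^0_1$ property with parameter $x$. Let $e(x)$ be its detector. The $e(x)$ with $x<b$ are bounded in $M$. So by (T2) there is an $s$ with $\{x<b:\varphi(x)\}=\{x<b:o_{e(x)}(Z,s)=0\}$, and this set is finite.

2.~Let $f:R\to[0,b)$ be the function. For standard $n$, the sets $\{f(y):y\in R,\ y\ge g_n\}$ are nonempty, decreasing, and finite by point 1. By saturation they have a common element in $N$, which lies in $M$ because it is less than $b$.

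3.~Let the sequence be $\Phi^Z$. Take $e$ with $\alpha_e=\Phi^Z(0)$ and $W_e=\{(\eta,\alpha):\exists k\ \Phi^\eta(k)=\alpha\}$. The final value of $o_e(Z,\cdot)$ is the least term of the sequence.
\end{proof}

Next we build the tree. A \emph{forecast} is a pair $(v,L)$, where $v\in M$ and $L=(L_i)_{i<u}$ is a coded sequence of subsets of $[0,u)$. Its \emph{width} is $\max_i|L_i|$. Define
\[
B(0,s):=u,\qquad B(i+1,s):=Q(B(i,s),s).
\]
For standard $i$ we have $B(i,s)\le g_i$, with equality when $s\ge g_i$.

We define a partial computable function $\psi(i,x)$ by running the following procedure separately for each $i<u$. It keeps a marker $a$, initially $0$, and a list of served indices, initially empty. At stage $s$ it looks for the least unserved $e<B(i,s)$ such that $\Phi_e(a)$ converges within $s$ steps to a forecast $(v,L)$ of width less than $u$. If there is one, it takes the least $d<u$ outside $L_i$, sets $\psi(i,x):=d$ for $a\le x\le v$, declares $e$ served, and moves the marker to $\max(a,v+1)$. No value of $\psi$ is defined twice.

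Identify the functions $y:[0,u)\to[0,u)$ with the colors in $[u^u-1]$. Let $T_\psi$ consist of the finite sequences $f$ of colors such that, if $t$ is the length of $f$, then $f(x)(i)=\psi(i,x)$ whenever $x<t$ and $\psi(i,x)$ is defined by stage $t$. This is an infinite computable tree.

\begin{definition}\mbox{}
\begin{enumerate}
\item A forecast $(v,L)$ is \emph{refuted at $a$} if there are $i,d<u$ such that $d\notin L_i$ and $\psi(i,x)=d$ for all $x$ with $a\le x\le v$. This is a $\Sigma^0_1$ property.
\item A tame set $Z$ is \emph{blind} if for every standard $c$ and every total $Z$-computable function $\Gamma$ whose values are forecasts of width at most $c$, there is an $a$ such that $\Gamma(a)$ is refuted at $a$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:blind}\mbox{}
\begin{enumerate}
\item The empty set is blind.
\item A blind set computes no infinite homogeneous set for $T_\psi$.
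\end{enumerate}
\end{lemma}

\begin{proof}
1.~Let $\Gamma=\Phi_e$ be as in the definition, and take a standard $i$ with $e<g_i$. The $i$-th procedure acts at most $g_i$ times, so by $I\Sigma^0_1$ it eventually stops acting. Since $\Phi_e$ converges on the final marker and $e<B(i,s)$ for large $s$, the index $e$ has been served. If $a$ was the marker at that moment, then $\Gamma(a)$ is refuted at $a$.

2.~Let $H$ be infinite and homogeneous, with color $y$ (remark \ref{rem:color}). Then $\psi(i,x)=y(i)$ whenever $x\in H$ and $\psi(i,x)$ is defined. Put $\Gamma(a):=(v,L)$, where $v$ is the least element of $H$ with $v\ge a$ and $L_i:=\{y(i)\}$. These forecasts have width $1$, and no $\Gamma(a)$ is refuted at $a$.
\end{proof}

For the rest of the section fix a blind set $Z$ and a function $\chi:M\to[1]$ whose initial segments are coded in $M$. A finite set $\tau$ is an \emph{end extension} of $\sigma$ if $\sigma\subseteq\tau$ and all elements of $\tau\setminus\sigma$ exceed all elements of $\sigma$. For finite $\tau$, we write $Z\oplus\tau$ for the string formed by the first $2(\max\tau+1)$ bits of the join (the empty string if $\tau=\emptyset$). End extensions give extensions of this string. Every $Z$-c.e.\ set comes with an increasing $Z$-computable approximation by stages.

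\begin{definition}\mbox{}
\begin{enumerate}
\item A \emph{part} is a tuple $P=(\sigma^0,\sigma^1,U^0,U^1)$. For each \emph{side} $j\le1$, the \emph{stem} $\sigma^j$ is a finite set and $U^j$ is a $Z$-c.e.\ set of finite sets. A finite set $X$ is \emph{safe} for $P$ if $\sigma^j\cup F\notin U^j$ for both $j$ and all finite $F\subseteq X$. It is \emph{$s$-safe} if no such $\sigma^j\cup F$ has entered $U^j$ by stage $s$.
\item A \emph{precondition} is a tuple $p=(\ell,R,P_0,\ldots,P_{m-1})$, where $m\ge1$ is \emph{standard}, the \emph{reservoir} $R$ is an infinite $Z$-computable set, and the $P_\nu$ are parts whose stems are contained in $[0,\ell)$. We call $\ell$ the \emph{level}.
\item A \emph{cover up to $t$} is a sequence $(X_\nu)_{\nu<m}$ of finite sets with union $R\cap[\ell,t)$. It is \emph{safe} (\emph{$s$-safe}) if each $X_\nu$ is so for $P_\nu$.
\item A precondition is a \emph{condition} if
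\begin{itemize}
\item[(C1)] $\chi$ has the value $j$ on every stem of side $j$;
\item[(C2)] for every $t$ there is a safe cover up to $t$.
\end{itemize}
\item A precondition $p'$ with level $\ell'$ and reservoir $R'$ \emph{extends} $p$ if $\ell'\ge\ell$, $R'\subseteq R$, and each part of $p'$ arises from a specified part of $p$, its \emph{parent}, by adding subsets of $R\cap[\ell,\ell')$ to the stems and possibly enlarging $U^0$ and $U^1$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:cover}
In a condition we always have $\sigma^j\notin U^j$ (take $F=\emptyset$). By $B\Sigma^0_1$, and since covers can be restricted, (C2) fails if and only if for some $s$ there is no $s$-safe cover up to $s$. In that case there is none for any larger $s$ either. In particular, (C2) is $\Pi^0_1(Z)$ and does not mention $\chi$.
\end{remark}

We say that a part of a condition of level $\ell$ \emph{settles $b$ on side $j$} if $U^j$ contains every end extension $\tau$ of $\sigma^j$ such that $o_e(Z\oplus\tau,s)<o_e(Z\oplus\sigma^j,\ell)$ for some $e<b$ and some $s$.

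\begin{lemma}\label{lem:settle}
For every condition $p$ and every $b$ there is a condition extending $p$, with the same reservoir, in which each part settles $b$ on some side.
\end{lemma}

\begin{proof}
Let $p$ have level $\ell$, reservoir $R$ and $m$ parts. A \emph{state} is a precondition $q$ obtained from $p$ by raising the level to some $t\ge\ell$ and adding subsets of $R\cap[\ell,t)$ to the stems. Its \emph{weight} $w(q)$ is the natural sum of the ordinals $o_e(Z\oplus\sigma^j_\nu,t)$, taken over all $e<b$ and all $2m$ stems $\sigma^j_\nu$ of $q$.

Let $V^j_\nu$ be the set of end extensions $\tau$ of $\sigma^j_\nu$ such that
\[
o_e(Z\oplus\tau,s)<o_e(Z\oplus\sigma^j_\nu,t)\quad\text{for some $e<b$ and some $s$},
\]
where $\tau$ enters at the first such $s$. Form $q^*$ by replacing the $\nu$-th part of $q$ by two copies $(\nu,0)$ and $(\nu,1)$, and adding $V^j_\nu$ to $U^j$ in the copy $(\nu,j)$. It suffices to find a state $q$ which is a condition and for which $q^*$ satisfies (C2).

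Call a state $q$ of level $t$ \emph{open at $s$} if $s\ge t$ and $q^*$ has no $s$-safe cover up to $s$. Its \emph{successors at $s$} are the states of level $s$ and of weight less than $w(q)$ that arise from $q$ by adding subsets of $R\cap[t,s)$ to the stems. Both notions are $Z$-computable.

(a)~We show that if $q$ is a condition and is open at $s$, then one of its successors at $s$ is a condition. For every $t'\ge s$, some cover for $q$ up to $s$ is the restriction of a safe cover up to $t'$. This property of the cover is $\Pi^0_1(Z)$ and passes to smaller $t'$. So by $B\Sigma^0_1$ a single cover $(Y_\nu)$ has it for all $t'\ge s$.

The sets $Y_\nu\cap\chi^{-1}(j)$ form a cover for $q^*$ up to $s$, which cannot be $s$-safe. As $(Y_\nu)$ is safe for $q$, there are $\nu$, $j$ and $F\subseteq Y_\nu\cap\chi^{-1}(j)$ such that $\sigma^j_\nu\cup F$ has entered $V^j_\nu$ by stage $s$. Add $F$ to this stem and raise the level to $s$. One term of the weight decreases and none increases, so we obtain a successor $q'$. It satisfies (C1). If $(X_\mu)$ is a safe cover for $q$ up to $t'$ that restricts to $(Y_\mu)$, then $(X_\mu\setminus[0,s))$ is a safe cover for $q'$ up to $t'$, because $F\subseteq X_\nu$. So $q'$ satisfies (C2).

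(b)~Define finite lists $\Lambda_s$ of states by recursion. The list $\Lambda_0$ has the single entry $p$. If some entry of $\Lambda_s$ is open at $s$, then $\Lambda_{s+1}$ results from replacing the first such entry by all its successors at $s$. Otherwise $\Lambda_{s+1}:=\Lambda_s$. By (\ref{eq:ord}), the natural sum of the $\omega^{w(q)}$ over the entries $q$ decreases at each replacement. By point 3 of lemma \ref{lem:tame}, no replacement occurs from some stage $s_0$ on. By remark \ref{rem:cover}, $q^*$ satisfies (C2) for every entry $q$ of $\Lambda_{s_0}$.

For $s\le s_0$, the statement ``some entry of $\Lambda_s$ is a condition'' is $\Pi^0_1(Z)$, with the restriction of $\chi$ to $[0,\max(\ell,s_0))$ as a number parameter. By (a) and $\Pi^0_1$ induction it holds for $s=s_0$.
\end{proof}

Let $r(e)$ be the detector for ``there is an $a$ such that $\Phi^\eta_e(a)$ is a forecast refuted at $a$''.

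\begin{lemma}\label{lem:diverge}
Let $c\ge1$ be standard, and let $r(e)<b$ for all $e<k$. Let $p=(\ell,R,P_0,\ldots,P_{m-1})$ be a condition in which each $P_\nu$ settles $b$ on a marked side. Write $\sigma_\nu$ and $U_\nu$ for the components on that side, and put
\begin{align*}
E_\nu&:=\{e<k: o_{r(e)}(Z\oplus\sigma_\nu,\ell)=1\},\\
D_\nu(a)&:=\{\tau:\Phi_e^{Z\oplus\tau}(a)\text{ is a forecast of width at most $c$ for some }e\in E_\nu\}.
\end{align*}
Let $p(a)$ result from $p$ by adding $D_\nu(a)$ to each $U_\nu$ and then replacing each part by $\binom{mc+1}{c+1}$ copies. Then $p(a)$ is a condition for some $a$.
\end{lemma}

\begin{proof}
We let $\tau$ enter $D_\nu(a)$ by stage $s$ if a witnessing computation takes at most $s$ steps. Suppose that (C2) fails for every $p(a)$. Given $a$, we can $Z$-compute an $s$ such that $p(a)$ has no $s$-safe cover up to $s$.

A \emph{sighting} is a tuple $(\nu,F,v,L)$ such that $F\subseteq R\cap[\ell,s)$ and, for some $e\in E_\nu$, the computation $\Phi_e^{Z\oplus(\sigma_\nu\cup F)}(a)$ converges within $s$ steps to the forecast $(v,L)$, of width at most $c$. Let $v^*$ be the largest $v$ in a sighting, or $0$ if there is none. For $i<u$, let $L^*_i$ be the set of $d<u$ for which $p$ has an $s$-safe cover $(X_\nu)$ up to $s$ such that
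\begin{equation}\label{eq:agree}
d\in L_i\quad\text{for every sighting $(\nu,F,v,L)$ with }F\subseteq X_\nu.
\end{equation}
Then $\Gamma(a):=(v^*,L^*)$ is a total $Z$-computable function.

(a)~We show that $|L^*_i|\le mc$. Otherwise take distinct $d_0,\ldots,d_{mc}\in L^*_i$, with witnessing covers $(X^0_\nu),\ldots,(X^{mc}_\nu)$. For $\nu<m$ and $J\subseteq[mc]$ with $|J|=c+1$, put
\[
Y_{\nu,J}:=\bigcap_{z\in J}X^z_\nu .
\]
Each $x\in R\cap[\ell,s)$ lies in one of $m$ sets in each of $mc+1$ covers, so the same index $\nu$ occurs for at least $c+1$ of them. Hence the $Y_{\nu,J}$ form a cover for $p(a)$ up to $s$. Each $Y_{\nu,J}$ is $s$-safe for $P_\nu$. There is no sighting $(\nu,F,v,L)$ with $F\subseteq Y_{\nu,J}$, since by (\ref{eq:agree}) its $L_i$ would contain the $c+1$ numbers $d_z$ with $z\in J$. So the cover is $s$-safe for $p(a)$, contrary to the choice of $s$.

(b)~Since $mc$ is standard and $Z$ is blind, some $\Gamma(a)=(v^*,L^*)$ is refuted at $a$. Fix $i$ and $d\notin L^*_i$ with $\psi(i,x)=d$ for $a\le x\le v^*$, and let $s$ be the stage belonging to this $a$. By (C2), $p$ has a safe cover $(X_\nu)$ up to $s$. As $d\notin L^*_i$, there is a sighting $(\nu,F,v,L)$ with $F\subseteq X_\nu$ and $d\notin L_i$, produced by some $e\in E_\nu$. Because $v\le v^*$, the forecast $(v,L)$ is refuted at $a$. So for large $s'$ we have
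\[
o_{r(e)}(Z\oplus(\sigma_\nu\cup F),s')=0<1=o_{r(e)}(Z\oplus\sigma_\nu,\ell).
\]
Since $P_\nu$ settles $b$ on its marked side, $\sigma_\nu\cup F\in U_\nu$. This contradicts the safety of $X_\nu$.
\end{proof}

\section{Counterexample to $\RT\to\RWKLall$}

In this section we first solve one instance of $\RT$ while staying tame and blind. Then we iterate, passing to a countable elementary substructure so that countably many steps suffice.

\begin{proposition}\label{prop:preserve}
Let $Z$ be blind and let $h$ be a $Z$-computable 2-coloring of the pairs from $M$. There is a $G\subseteq M$ such that $Z\oplus G$ is tame and blind and computes an infinite homogeneous set for $h$.
\end{proposition}

\begin{proof}
In this proof $n$ ranges over the standard numbers. By point 2 of lemma \ref{lem:tame} we can choose, successively in $n$, coded restrictions to $[0,g_n)$ of a function $\chi:M\to[1]$ such that
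\[
R_n:=\{y\ge g_n:\forall x<g_n\ \ h(x,y)=\chi(x)\}
\]
is infinite. These sets are $Z$-computable and decreasing. We use conditions for this $Z$ and $\chi$.

(a)~We define conditions $p_n$ with levels $\ell_n$. Let $p_0$ have level $0$, reservoir $M$ and one part, all of whose components are empty. Given $p_n$, replace its reservoir by $R_n$, which preserves (C2). Choose $b>g_n$ above all $r(e)$ with $e<g_n$ and above the detector for
\begin{equation}\label{eq:large}
\exists y\ge g_n\ \ \eta(2y+1)=1.
\end{equation}
Apply lemma \ref{lem:settle}, and mark in each part a side on which it settles $b$. Then apply lemma \ref{lem:diverge} with $k=g_n$ and $c=n+1$. This gives a number $a_n$ and the condition $p_{n+1}$, whose parts inherit the marks and still settle $b$ on the marked sides.

(b)~We choose $G$. Call a part of $p_{n+1}$ \emph{live} if its marked stem has an element $\ge g_n$. If it is not live and its marked side is $j$, then, because of the detector for (\ref{eq:large}), its $U^j$ contains every end extension of $\sigma^j$ that has such an element.

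Given $n$, take $x\in R_n$ with $x\ge\ell_{n+1}$. By (C2), $\{x\}$ is safe for some part of $p_{n+1}$. Since $x\ge g_n$, the previous observation shows that this part and its ancestors in $p_1,\ldots,p_n$ are all live. Each $p_n$ has a standard number of parts, so K\"onig's lemma gives an infinite branch of live parts, each the parent of the next. Fix a side $j$ that is marked infinitely often along the branch, and let $G$ be the union of the stems of side $j$ on the branch.

By liveness, $G$ is infinite and $\ell_{n+1}>g_n$. The set $G\cap[0,\ell_n)$ is the stem of side $j$ in $p_n$, so $Z\oplus G$ satisfies (T1). By remark \ref{rem:cover}, no stem of side $j$ on the branch lies in the set $U^j$ of the same or an earlier part of the branch. Call $n$ \emph{good} if the part of $p_{n+1}$ on the branch has marked side $j$.

(c)~$Z\oplus G$ is tame. Let $n$ be good and $\sigma:=G\cap[0,\ell_{n+1})$. For $e<g_n$, $s\ge\ell_{n+1}$ and every later stem $\tau$ of side $j$ on the branch, we have $o_e(Z\oplus\tau,s)=o_e(Z\oplus\sigma,\ell_{n+1})$, since a smaller value would put $\tau$ into $U^j$. Hence $o_e(Z\oplus G,s)$ has this value too. The $g_n$ with $n$ good are cofinal in $M$, so (T2) holds.

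(d)~$Z\oplus G$ is blind. Let $\Gamma=\Phi_e^{Z\oplus G}$ be total, its values being forecasts of width at most a standard $c$. Take a good $n\ge c$ with $e<g_n$. In the application of lemma \ref{lem:diverge} that produced $p_{n+1}$, let $P_\nu$ be the part one of whose copies lies on the branch. If $e\in E_\nu$, then the convergence of $\Gamma(a_n)$ puts a later stem into $D_\nu(a_n)$, which is impossible. So $o_{r(e)}(Z\oplus\sigma_\nu,\ell_{n+1})=0$, and therefore some $\Gamma(a)$ is refuted at $a$.

(e)~Finally, $\chi$ has the value $j$ on $G$, and $G\setminus[0,\ell_n)\subseteq R_n$ for all $n$. So for every $t$ there is a least $y\in G$ with $y>t$ such that $h(x,y)=j$ for all $x\in G\cap[t]$. By $I\Sigma^0_1(Z\oplus G)$ we can iterate the map $t\mapsto y$ starting from $\min G$. This enumerates in increasing order an infinite homogeneous set for $h$.
\end{proof}

\begin{theorem}\label{thm:model}
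$\RCAz+\RT$ does not prove $\RWKLall$, even if the well-foundedness of $\varepsilon_0$ is added.
\end{theorem}

\begin{proof}
We build blind sets $Z_0=\emptyset$ and $Z_{k+1}=Z_k\oplus G_k$, and countable sets $M_0\subseteq M_1\subseteq\cdots$ containing $u$, such that $M_k$ is the domain of an elementary substructure of $(M,Z_0,\ldots,Z_k)$. Put $M^*:=\bigcup_kM_k$. By the usual bookkeeping, each pair $(i,e)$ with $i$ standard and $e\in M^*$ is considered at some step $k\ge i$. If $\Phi_e^{Z_i}$ is in $M$ a total 2-coloring of pairs, we obtain $G_k$ by applying proposition \ref{prop:preserve} to $Z_k$ and this coloring. At all other steps we use a constant coloring.

Let $Z_i^*:=Z_i\cap M^*$. By the elementary chain theorem,
\[
(M^*,Z_0^*,\ldots,Z_i^*)\prec(M,Z_0,\ldots,Z_i)\quad\text{for every standard }i.
\]
Let $\mathcal X$ consist of the subsets of $M^*$ that are computable, in the sense of $M^*$, from some $Z_i^*$. By elementarity and lemma \ref{lem:tame}, $(M^*,\mathcal X)$ satisfies $\RCAz$ and the well-foundedness of $\varepsilon_0$.

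A 2-coloring of pairs in $\mathcal X$ has an index $e\in M^*$ relative to some $Z_i^*$. The same index defines a coloring in $M$, for which some $Z_{k+1}$ computes an infinite homogeneous set. This is a first order statement, so it transfers to $M^*$, and $\RT$ holds.

By lemma \ref{lem:blind}, $T_\psi$ is an infinite tree with no infinite $Z_i$-computable homogeneous set. For each $i$ this too is a first order statement, with parameter $u$. Hence $\RWKL(u^u-1)$ fails in $(M^*,\mathcal X)$.
\end{proof}

\begin{remark}
The model does not satisfy $I\Sigma^0_2$, since $B(i,\cdot)$ is bounded exactly when $i$ is standard. We do not know whether $\RWKL$, or $\RT$, implies $\RWKLall$ over $\RCAz+I\Sigma^0_2$.
\end{remark}

\section{Proof of $\FIPP_2\leftrightarrow\RWKLall$}

In this section we characterize $\FIPP_2$ for each number of colors, and then locate it with the help of theorem \ref{thm:model}.

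\begin{theorem}\label{thm:two}
$\RCAz$ proves that for all $n$ the following are equivalent.
\begin{enumerate}
\item $\RWKL(n)$.
\item $\FIPP_2(n)$.
\item $\FIPP_2(n)$ restricted to $F\in AS^+$.
\end{enumerate}
In particular, $\RCAz$ proves $\FIPP_2\leftrightarrow\RWKLall$.
\end{theorem}

\begin{proof}
`$1\to2$':~Suppose that $F\in AS$ violates $\FIPP_2(n)$. Let $T$ consist of the sequences in $[n]^{<\N}$ that are not constant on any subset $A$ of their domain with $|A|>F(A)$. It exists by $\Delta^0_1$ comprehension, is a tree, and is infinite by assumption. Let $H$ be an infinite homogeneous set for $T$, and put $A_t:=H\cap[0,t)$. Then $|A_t|\le F(A_t)$ for every $t$. But $(A_t)$ is nested with union $H$, so $F(A_t)$ is eventually constant, while $|A_t|$ is unbounded.

`$2\to3$':~This holds because $AS^+\subseteq AS$.

`$3\to1$':~Suppose that the infinite tree $T\subseteq[n]^{<\N}$ has no infinite homogeneous set. Define
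\[
F(A):=\begin{cases}
|A| & \text{if $A\ne\emptyset$ and some $f\in T$ of length $\max A+1$ is constant on $A$,}\\
0 & \text{otherwise.}
\end{cases}
\]
For every $k$ there is an $f\in T$ of length $k+1$, and $F(A)=|A|$ for every $A\subseteq[k]$ on which $f$ is constant. So we contradict point 3 once we have shown $F\in AS^+$.

Let $(A_j)$ be nested and, without loss of generality, let $A_0\ne\emptyset$. If $\max A_j$ is bounded, then the sequence is eventually constant by $I\Sigma^0_1$. Otherwise $H:=\{\max A_j:j\in\N\}$ exists and is infinite, being the range of a nondecreasing unbounded function. As $H$ is not homogeneous, there is a $t$ such that no sequence in $T$ of length $t$ is constant on $H\cap[0,t)$. Whenever $\max A_j\ge t$ we have $H\cap[0,t)\subseteq A_j$, and hence $F(A_j)=0$.
\end{proof}

Recall that $\RCA$ is $\RCAz$ with full induction.

\begin{corollary}\label{cor:two}\mbox{}
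\begin{enumerate}
\item For each standard $n\ge1$, $\RCAz$ proves $\FIPP_2(n)\leftrightarrow\RWKL$.
\item $\RCA$ does not prove $\IPP\to\FIPP_2$.
\item $\RCA+\FIPP_2$ proves neither $\WKLz$ nor $\RT$.
\item $\RCAz+\RT$ does not prove $\FIPP_2$. Hence neither does $\RCAz+\IPP$ together with all $\FIPP_2(n)$ for standard $n$.
\item $\RCAz$ does not prove $\RT\to\FRT$.
\end{enumerate}
\end{corollary}

\begin{proof}
1.~By \cite[section 3]{BPS}, $\RCAz$ proves $\RWKL(n)\leftrightarrow\RWKL$ for each standard $n\ge1$.

2.~Every $\omega$-model of $\RCAz$ satisfies full induction and $\IPP$, and by point 1 it satisfies $\FIPP_2$ if and only if it satisfies $\RWKL$. The computable sets do not form a model of $\RWKL$ \cite{Flood}.

3.~There is an $\omega$-model of $\RWKL$ in which $\WKLz$ fails (\cite{Flood}, using \cite{Liu12}). An $\omega$-model of $\WKLz$ consisting of low sets \cite[section VIII.2]{Simpson} satisfies $\RWKL$. It does not satisfy $\RT$, because some computable coloring has no infinite $\Delta^0_2$ homogeneous set \cite{Jockusch}.

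4.~Combine theorems \ref{thm:model} and \ref{thm:two} with point 1 and the fact that $\RT$ implies $\IPP$ and $\RWKL$.

5.~By point 4 it suffices to derive $\FIPP_2$ from $\FRT$. Given $n$ and $F\in AS^+$, let $k$ be provided by $\FRT$ for the set function $\max(F,n+1)$. Given $f:[k]\to[n]$, color $\{x,y\}$ according to whether $f(x)=f(y)$. We get a homogeneous $A$ with $|A|>F(A)$ and $|A|>n+1$. Two elements of $A$ have the same value under $f$, so $f$ is constant on $A$. Now apply theorem \ref{thm:two}.
\end{proof}

Pelupessy \cite{Pel} proves $\RT\to\FRT$ in $\WKLz$ and notes that $\RCAz$ suffices for the analogous implication in every exponent at least $3$. By points 5 and 1, it does not suffice in exponents $2$ and $1$.

\section{Proof of $\FIPP_3\leftrightarrow\ACAz$}

In this section we show that the upper bound for $\FIPP_3$ in \cite{GK} is optimal. The reason is that, with two colors, a single color class determines the whole coloring.

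\begin{theorem}\label{thm:three}
$\RCAz$ proves that the following are equivalent.
\begin{enumerate}
\item $\ACAz$.
\item $\FIPP_3$.
\item $\FIPP_3(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
`$1\to2$':~$\ACAz$ proves $\IPP$ and, by \cite[section 7]{GK}, also $\IPP\to\FIPP_3$.

`$2\to3$':~This is trivial.

`$3\to1$':~If $\ACAz$ fails, then by \cite[lemma III.1.3]{Simpson} there is an $h:\N\to\N$ whose range does not exist. Write $\rho(x)$ for the formula $\exists i\ h(i)=x$. Define $f_k:[k]\to[1]$ by
\[
f_k(x):=\begin{cases}
1 & \text{if $x=k$, or if $x+1<k$ and $\exists i\le k\ h(i)=x$,}\\
0 & \text{otherwise.}
\end{cases}
\]
Every nonempty color class $A$ of $f_k$ contains $k$ or $k-1$, so $k\le\max A+1$. Therefore
\[
F(A):=\begin{cases}
|A| & \text{if $A$ is a nonempty color class of some $f_k$,}\\
0 & \text{otherwise}
\end{cases}
\]
exists by $\Delta^0_1$ comprehension. No $f_k$ has a color class $A$ with $|A|>F(A)$. So $\FIPP_3(1)$ fails, provided that $F\in\mathit{ASNIS}$.

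Let $(A_j)$ weakly converge to an infinite set $X$. Neither $X$ nor its complement is the range of $h$, so there are $x_0$ and $x_1$ with
\[
\neg\big(x_1\in X\leftrightarrow\rho(x_1)\big),\qquad
\neg\big(x_0\in X\leftrightarrow\neg\rho(x_0)\big).
\]
Since $X$ is infinite, we can take $z\in X$ above $x_0$ and $x_1$ and so large that $f_k(x_c)=1\leftrightarrow\rho(x_c)$ for both $c\le1$ and all $k\ge z$. For such $k$, the sets $f_k^{-1}(c)$ and $X$ differ at $x_c$.

For all large $j$ we have $A_j\cap[z]=X\cap[z]$. If such an $A_j$ were $f_k^{-1}(c)$, then $z\in A_j$ would give $k\ge z$, and $A_j$ would differ from $X$ at $x_c\le z$. Hence $F(A_j)=0$ for all large $j$.
\end{proof}

\begin{corollary}\label{cor:three}\mbox{}
\begin{enumerate}
\item $\RCAz$ proves $(\IPP\to\FIPP_3)\leftrightarrow(\neg\IPP\vee\ACAz)$.
\item $\WKLz$ proves neither $\IPP\to\FIPP_3$ nor $\FIPP_2\to\FIPP_3$, even with full induction.
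\end{enumerate}
\end{corollary}

\begin{proof}
Point 1 is immediate. For point 2, an $\omega$-model of $\WKLz$ consisting of low sets satisfies $\IPP$ and $\FIPP_2$ but not $\ACAz$.
\end{proof}

Gaspar and Kohlenbach derive $\IPP\to\FIPP_2$ and $\IPP\to\FIPP_3$ from their boundedness principles $\Sigma^0_0$-$\CUB$ and $\Pi^0_1$-$\CUB$, which they show to be equivalent to $\WKLz$ and $\ACAz$, and they mark both converses as open. The first converse fails even over $\RCA$, by point 3 of corollary \ref{cor:two}. The second holds over $\RCAz+\IPP$, by corollary \ref{cor:three}. It fails over $\RCAz$ only because $\IPP\to\FIPP_3$ is vacuously true in models of $\neg\IPP$.

\section{Historical comments on the methods}\label{sec:history}

Set functions that return the size of $A$ while $A$ looks monochromatic, and $0$ afterwards, are used in \cite{GK} to derive $\IPP$ and in \cite{Pel} to derive Ramsey's theorem. Our reversals apply this device to a tree, or a sequence, of colorings in place of a single one. Passing to an infinite subset of a union that may not exist is also done in \cite{Pel}.

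Conditions with one stem for each color go back to the work on $\RT$ in \cite{CJS}. Keeping finitely many parts without choosing among them, and intersecting several covers to force divergence, are ideas of Liu \cite{Liu12,Liu15}. Step (a) of lemma \ref{lem:diverge} is an instance of his combinatorics, and blindness is modeled on his avoidance of constant-bound enumerations.

Chong, Slaman and Yang \cite{CSY14,CSY17} constructed homogeneous sets over models in which the standard cut is $\Sigma^0_2$-definable, treating a whole block of requirements in each of $\omega$ steps. The finiteness of their trees of possible extensions was related to well-foundedness by Kreuzer and Yokoyama \cite{KY}. The use of natural sums to preserve the well-foundedness of $\varepsilon_0$ in blocks is taken from \cite{LPY}, and lemma \ref{lem:settle} adapts these arguments to conditions with many parts. The models in \cite{LPY} satisfy $\WKLz+\IPP$, hence $\FIPP_2$, and so could not be used directly. Diagonalization with a nonstandard number of colors in the absence of $I\Sigma^0_2$ appears in \cite{CGM}.

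What makes these methods work together here is that a construction of length $\omega$ only ever has a standard number of parts. Liu's argument then multiplies the width of a forecast by a standard factor, which is harmless for a tree with nonstandardly many colors.

\end{document}
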